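\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\op}{open}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Deterministic variables and unmeasured confounding]{Complete identification of causal effects in settings with deterministic variables and unmeasured confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize when a causal effect is identified in a model that contains both hidden variables and deterministic ones, such as totals, change scores, body mass index, or doses computed by a rule. Intervening on a deterministic variable violates positivity by construction, so the standard completeness theorems do not apply. We show that the causal graph does not even determine the answer. For known affine relations, we give a polynomial-time algorithm that decides identification from any finite collection of observational and experimental regimes, and that returns an identifying formula whenever one exists. The algorithm replaces a graphical step of the classical procedure by a rank test, and all stochastic mechanisms remain non-parametric. We also give a necessary and sufficient graphical criterion for the case in which the deterministic functions are arbitrary and unknown. This criterion allows functional treatments and outcomes, which the elimination theorem of Chen and Darwiche for observed variables excludes.
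\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many exposures are computed from other variables. Total energy intake is the sum of its components, a change score is a difference, and log body mass index is a linear function of log weight and log height. A dose may be set by a formula, and the separate components of a treatment may always be given together. In each case the exposure has only one possible value given its causes. The positivity condition behind the g-formula then fails, however large the sample.

When positivity holds, identification with unmeasured confounding is well understood. The algorithm of \citet{TP2003} finds an identifying formula whenever one exists \citep{SP2006,HV2006}, and there are corresponding results for collections of experiments \citep{LCB2019,KMEK2022}. Deterministic variables affect this theory in two opposite ways. They remove information, because some combinations of values never occur. They also supply information, because a variable that responds to two causes only through their sum is unaffected when one cause rises and the other falls by the same amount.

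In this article we give a criterion that accounts exactly for both effects. We describe a model by the quantities that each stochastic variable receives as inputs, and an intervention by a change in how those inputs are computed. When the computations are affine, identification is decided by a sequence of rank tests (Theorem \ref{thm:main}). The main step is to prove that failure of these tests rules out every identification strategy. We then use this result to treat arbitrary, unknown deterministic functions (Theorem \ref{thm:functional}).

\subsection{Related approaches}
\label{sec:related}

The closest work is that of \citet{CD2024}, who formulated the problem of identification when some variables are known to be functions of their parents. They showed that hidden functional variables can be eliminated from the graph. They proved the same for observed functional variables with observed parents, provided that these are neither treatments nor outcomes. Our results remove this proviso, and they also exploit the form of the functions when it is known to be affine. In epidemiology, \citet{ABTG2020} and \citet{BATGT2024} have explained how derived and compositional variables should be drawn and interpreted in causal graphs. To our knowledge, no complete identification criterion has been available for such graphs.

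One deterministic relation has been studied in depth. In the interventionist approach to mediation \citep{RR2010,RRS2022}, the components of a treatment are exact copies of it in the observed data. Their effects are governed by the same conditions as path-specific effects and edge interventions \citep{Shpitser2013,STT2016,SS2018}, and these conditions are a special case of ours. \citet{HCKL2024} give sufficient positivity conditions for the steps of identification algorithms, \citet{THK2019} give a sound calculus for context-specific independence, and \citet{PPR2020} give sufficient conditions for identification when a confounder is a function of the treatment. The following example, to which we return below, shows that a complete criterion must use more than the graph.

\begin{example}[Weight-for-height indices]
\label{ex:bmi}
Let $X_1$ be log height, $X_2$ log weight at baseline, $X_3$ the subsequent change in log weight, and $X_4$ a health outcome. Weight may depend on height. Suppose that $X_3$ depends on the past only through baseline log body mass index, $X_2-2X_1$, and that $X_4$ depends on the past only through the follow-up index
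\[
T=X_2+X_3-kX_1 .
\]
In addition, $X_3$ and $X_4$ have an unmeasured common cause. We want the law of $X_4$ when $T$ is set to $t$. The choices $k=2$ (body mass index) and $k=3$ (ponderal index) give the same causal graph. In this graph $T$ has no hidden parent, which suggests adjusting for $X_1,X_2,X_3$, but the required conditional law is undefined. We will see that the effect is identified when $k=3$ and is not identified when $k=2$.
\end{example}

Section \ref{sec:data} describes the observed and counterfactual regimes. Section \ref{sec:main} states the algorithm and the main theorem, and Section \ref{sec:other} relates them to familiar estimands. Section \ref{sec:functional} treats unknown functions, and Section \ref{sec:discussion} discusses the limits of the results. The proofs are in Appendices \ref{app:sound}--\ref{app:functional}.

\section{Observed and counterfactual regimes}
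\label{sec:data}

Let $V=\{1,\dots,n\}$ index the measured stochastic variables in a causal order. Each $X_v$ takes values in a field $K$, which is either $\RR$ or $\ZZ_p$, the integers modulo a prime $p$. Densities and integrals are taken with respect to Lebesgue measure or counting measure, respectively. Unmeasured confounding is described by a finite family $\HH$ of subsets of $V$: each $h\in\HH$ is the set of children of one hidden variable $U_h$. Two elements of $V$ are \emph{adjacent} if some $h$ contains both. The \emph{districts} of a set $A\subseteq V$ are the connected components of $A$ under adjacency.

Deterministic variables are not included in $V$. Instead, the mechanism that generates $X_v$ receives an \emph{input} vector $e_v\in K^{d_v}$, which lists the values of its measured parents, stochastic or deterministic. A \emph{regime} $r$ consists of a set $V^r\subseteq V$ and, for each $v\in V^r$, a map $e_v^r$ that computes the input of $v$ from the variables in $V^r$ that precede $v$. We write $X^r=(X_v^r:v\in V^r)$ for the data generated under $r$.

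We observe the laws of $X^1,\dots,X^m$ for $m\geq1$ regimes. Our interest is in a further, counterfactual regime $*$, and in the outcome $Y^*=y(X^*)$ for a given, possibly vector-valued, map $y$. In Example \ref{ex:bmi} there is one observed regime, with
\[
e_2^1(x)=x_1,\qquad e_3^1(x)=x_2-2x_1,\qquad e_4^1(x)=x_2+x_3-kx_1,
\]
and $\HH=\{\{3,4\}\}$. The counterfactual regime replaces the last map by $e_4^*(x)=t$, and $y(x)=x_4$.

\section{Effects of deterministic variables}
\label{sec:main}

We first assume that regimes differ only in the inputs supplied to the mechanisms.

\begin{assumption}[Invariant mechanisms]
\label{ass:inv}
There are mutually independent hidden variables $U_h$, $h\in\HH$, and conditional densities $p_v(x_v\mid e_v,u_{(v)})$, where $u_{(v)}=(u_h:v\in h)$, such that for every $r\in\{1,\dots,m,*\}$ the vector $X^r$ has density
\[
f^r(x)=E\Big\{\prod_{v\in V^r}p_v\big(x_v\mid e_v^r(x),U_{(v)}\big)\Big\}.
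\]
\end{assumption}

The state spaces and laws of the hidden variables are unrestricted. We require positivity only for the stochastic variables. Continuity is included so that densities have well-defined values at individual points.

\begin{assumption}[Positivity and continuity]
\label{ass:pos}
Each $p_v$ is measurable, bounded and strictly positive. If $K=\RR$, it is continuous in $(x_v,e_v)$.
\end{assumption}

\begin{assumption}[Affine determinism]
\label{ass:aff}
The maps $e_v^r$ and $y$ are known and affine.
\end{assumption}

Assumption \ref{ass:aff} places no restriction on how a variable responds to its inputs. It covers constants, copies, sums, differences and linear decision rules. After taking logarithms, it covers products and ratios instead of sums and differences. We say that the law of $Y^*$ is \emph{identified} if any two models that satisfy Assumptions \ref{ass:inv}--\ref{ass:aff}, with the given $\HH$ and the given maps, and that agree on $f^1,\dots,f^m$, also agree on this law.

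To state the criterion, we regard the output and the inputs of each mechanism as separate coordinates. For $A\subseteq V$, let $Z_A=\prod_{a\in A}K^{1+d_a}$, with points $z=(x_a,e_a)_{a\in A}$, and define
\begin{equation}
\label{eq:q}
q_A(z)=E\Big\{\prod_{a\in A}p_a(x_a\mid e_a,U_{(a)})\Big\},\qquad q_\emptyset=1 .
\end{equation}
A regime reaches only part of $Z_A$. For $A\subseteq V^r$, put
\[
z_A^r(x)=\big(x_a,e_a^r(x)\big)_{a\in A},\qquad
\Sigma_A^r=\{z_A^r(x):x\in K^{V^r}\},\qquad
Q_A^r(x)=q_A\{z_A^r(x)\}.
\]
The set $\Sigma_A^r$ is an affine subspace of $Z_A$, and $Q^r_{V^r}=f^r$. Let $\delta_a\in Z_A$ be the unit vector of the output coordinate of $a$.

\begin{definition}[Free variable]
\label{def:free}
An element $a\in A\subseteq V^r$ is \emph{free in $A$ under $r$} if there is a direction $d\in K^{V^r}$ such that
\[
z_A^r(x+sd)=z_A^r(x)+s\delta_a\qquad\text{for all }x\text{ and all }s\in K .
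\]
Equivalently, $x_a$ is not a linear combination of the linear parts of the other coordinates of $z_A^r(x)$.
\end{definition}

Thus $a$ is free if its value can be varied while all other outputs in $A$, and all inputs to $A$, stay fixed. Variables outside $A$ may be moved to compensate. The last element of $A$ is always free, since it occurs in no other coordinate.

Let $R$ be the smallest subset of $V^*$ that contains every variable on which $y$ depends and, for each $v\in R$, every variable on which $e_v^*$ depends.

\begin{algo}[Identification with affine determinism]
\label{alg:main}
\leavevmode
\begin{enumerate}[label=\arabic*.]
\item Find $R$ and its districts.
\item For each district $S$ of $R$ and each observed regime $r$ with $S\subseteq V^r$, set $A=V^r$. Apply the following operations, in any order, until neither changes $A$:
\begin{enumerate}[label=(\alph*)]
\item delete an element of $A\setminus S$ that is free in $A$ under $r$;
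\item replace $A$ by the district of $A$ that contains $S$.
\end{enumerate}
\item Say that $r$ \emph{recovers} $S$ if the final set is $S$ and $\Sigma_S^*\subseteq\Sigma_S^r$.
\item Accept if every district of $R$ is recovered by some observed regime.
\end{enumerate}
\end{algo}

Each operation corresponds to a calculation with the observed density. For (a), with $d$ as in Definition \ref{def:free}, it is an integral along a line that need not be parallel to an axis:
\begin{equation}
\label{eq:delete}
Q^r_{A\setminus\{a\}}(x)=\int Q_A^r(x+sd)\,ds .
\end{equation}
For (b), write $A_{\leq a}$ and $A_{<a}$ for the initial segments of $A$. The corresponding functions are obtained from \eqref{eq:delete} by deleting last elements, and for a district $D$ of $A$,
\begin{equation}
\label{eq:district}
Q_D^r=\prod_{a\in D}\frac{Q^r_{A_{\leq a}}}{Q^r_{A_{<a}}}.
\end{equation}
Finally, if a regime $r(S)$ recovers $S$, there is an affine map $\tau_S$ on $K^R$ with $z_S^{r(S)}\{\tau_S(x)\}=z_S^*(x)$.

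\begin{theorem}
\label{thm:main}
Let $K=\RR$, or let $K=\ZZ_p$ with $p>2^m5^n$. Under Assumptions \ref{ass:inv}--\ref{ass:aff}, the law of $Y^*$ is identified if and only if Algorithm \ref{alg:main} accepts. In that case it is the image under $y$ of the density
\begin{equation}
\label{eq:formula}
x\longmapsto\prod_{S}Q_S^{r(S)}\{\tau_S(x)\},\qquad x\in K^R,
\end{equation}
where $S$ ranges over the districts of $R$, and each factor is computed from $f^{r(S)}$ by \eqref{eq:delete} and \eqref{eq:district}. If the algorithm rejects, identification fails even among models in which every hidden variable takes finitely many values.
\end{theorem}

We prove sufficiency in Appendix \ref{app:sound} and necessity in Appendix \ref{app:complete}. For each pair $(S,r)$ the set $A$ shrinks at most $n$ times. The algorithm therefore uses $O(mn^3)$ rank and connectivity computations, and runs in polynomial time when the coefficients are rational or lie in $\ZZ_p$. The theorem also shows that combining regimes is useful only because different regimes can recover different districts.

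Consider Example \ref{ex:bmi} again. Here $R=S=\{4\}$, and operation (b) gives $A=\{3,4\}$. The two inputs satisfy $e_4^1-e_3^1=x_3+(2-k)x_1$. If $k=2$, variable $3$ is not free, so the effect is not identified. If $k=3$, it is free, with direction $d=(1,2,1,0)$. By \eqref{eq:district}, $Q^1_{\{3,4\}}(x)$ is the conditional density $f(x_3,x_4\mid x_1,x_2)$. Applying \eqref{eq:delete} at the point $(0,t,0,x_4)$, we find that the counterfactual outcome has density
\[
x_4\longmapsto\int f(X_3=s,\,X_4=x_4\mid X_1=s,\,X_2=t+2s)\,ds .
\]
Along this line the confounded variable $X_3$ runs through all its values, while both indices remain constant.

\section{Other estimands covered by the criterion}
\label{sec:other}

\subsection{Ordinary interventions and experiments}
Suppose that $e_v^1(x)$ simply lists the parents of $v$ in a directed acyclic graph (DAG). Then $a$ is free in $A$ exactly when it has no child in $A$, and Step 2 is the procedure of \citet{TP2003}. An ordinary intervention replaces a variable by the same constant in every input where it occurs, so the inclusion in Step 3 is automatic. An experiment that randomizes $X_v$ is a regime that omits $v$ and supplies its children with a new variable having no inputs and no hidden parents. Theorem \ref{thm:main} then gives the criteria of \citet{SP2006} and \citet{KMEK2022}.

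\subsection{Separable effects and shift interventions}
Now suppose that the children of a treatment receive different constants in the counterfactual regime. The inclusion in Step 3 fails when two children in the same district of $R$ receive different values. This is the recanting district condition \citep{Shpitser2013,RRS2022}. In a shift intervention \citep{DV2012}, all children of $a$ receive $x_a+c$, with $c\neq0$. Here the algorithm accepts exactly when no district of $R$ contains both $a$ and one of its children. Theorem \ref{thm:main} covers any combination of these interventions with changes to derived variables and linear rules, both in the counterfactual regime and in the regimes that produced the data.

\section{Deterministic variables with unknown functions}
\label{sec:functional}

We now turn to the setting of \citet{CD2024}. Let $G$ be a DAG whose vertices are each observed or hidden. Some vertices that have parents are declared \emph{functional}. A model assigns a finite state space and a conditional probability table to every vertex, and the table of a functional vertex must be deterministic. The functions are otherwise arbitrary. Let $T$ and $Y$ be disjoint sets of observed treatments and outcomes. An intervention $do(T=t)$ replaces the tables of the treatments by constants.

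Call a vertex \emph{derived} if it is functional and each of its parents is observed or derived. In this section, $V$ is the set of observed vertices that are not derived. Every derived variable is a function of $X=(X_v:v\in V)$, so positivity cannot be required of all observed variables jointly. We require it of $X$, and we consider only treatment values that occur.

\begin{definition}[Functional identification]
\label{def:fid}
The effect of $T$ on $Y$ is \emph{functionally identified} if the following holds. Whenever two models have the same observed state spaces and the same observed law $P$, with $P(X=x)>0$ for all $x$, they have the same law of $Y$ under $do(T=t)$ for every $t$ with $P(T=t)>0$.
\end{definition}

A \emph{link} from $w$ to $b$ is a directed path of positive length from $w$ to $b$ with no interior vertex in $V$. It is \emph{cut} if one of its vertices other than $b$ belongs to $T$, and \emph{open} otherwise. For a set $B$ of observed vertices, define
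\begin{align*}
\op(B)&=\{w\in V: w\in B\text{, or }w\text{ has an open link to a member of }B\},\\
\cut(B)&=\{w\in V: w\text{ has a cut link to a member of }B\}.
\end{align*}
Each hidden vertex that is not functional contributes one set to $\HH$, namely the members of $V$ to which it has a link. Let $R$ consist of the members of $V$ from which $Y$ can be reached by a directed path, possibly of length zero, with no vertex in $T$.

\begin{theorem}
\label{thm:functional}
The effect of $T$ on $Y$ is functionally identified if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each district $S$ of $R$ can be reached from $V$ by a sequence of steps, each of which passes to the district containing $S$ or deletes a vertex outside $S$ that has no link to a remaining vertex.
\item For each district $S$ of $R$, $\op(S)\cap\cut(S)=\emptyset$.
\item For each derived outcome $b\in Y$, $\op(\{b\})\cap\cut(\{b\})=\emptyset$.
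\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:functional}. All three conditions can be checked in polynomial time. If no treatment or outcome is derived, then (ii) and (iii) are automatic, and (i) is the classical criterion in a projected graph, in agreement with \citet{CD2024}. In Example \ref{ex:bmi}, condition (i) fails, because $3$ has a link to $4$ and is adjacent to it. Identification for $k=3$ therefore uses the form of the index.

\section{Discussion}
\label{sec:discussion}

We have given complete identification criteria for models with unmeasured confounding and deterministic variables, when the deterministic functions are known and affine and when they are arbitrary and unknown. In the first case, the relevant question is whether a variable can be varied while the inputs of certain mechanisms are held fixed. The classical requirement that the variable has no children is the special case in which every input is a coordinate.

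Two cases lie outside Theorem \ref{thm:main}. For known nonlinear maps, the argument of Appendix \ref{app:sound} still applies whenever the required lines lie in the sets $\Sigma_A^r$, but we do not claim that this condition is necessary. For affine maps modulo a small prime, Algorithm \ref{alg:main} remains sound, but our proof of completeness does not apply. Both theorems also assume that the stochastic variables have full support. Formulas such as the one in Example \ref{ex:bmi} use values far along a line, where data may be sparse, and their estimation requires separate study.

\appendix

\section{Proof of the identification formula}
\label{app:sound}

By Assumption \ref{ass:pos} and dominated convergence, each $q_A$ is strictly positive, and is continuous if $K=\RR$. In particular, the law of $X^r$ determines $f^r=Q^r_{V^r}$ at every point.

In \eqref{eq:q}, the output coordinate of $a$ occurs only in the factor $p_a$. Tonelli's theorem therefore gives
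\[
\int q_A(z+s\delta_a)\,ds=q_{A\setminus\{a\}}(z_{A\setminus\{a\}})\qquad(z\in Z_A).
\]
Taking $z=z_A^r(x)$ and using Definition \ref{def:free} proves \eqref{eq:delete}.

Next we use the district factorization of \citet{TP2003}. If $D$ is a district of $A$, no hidden variable has children in both $D$ and $A\setminus D$. By independence, $Q_B^r=Q^r_{B\cap D}\,Q^r_{B\setminus D}$ for every $B\subseteq A$. For $a\in D$ it follows that
\[
Q^r_{A_{\leq a}}/Q^r_{A_{<a}}=Q^r_{D_{\leq a}}/Q^r_{D_{<a}},
\]
and the product over $a\in D$ telescopes to give \eqref{eq:district}. Hence $f^r$ determines $Q_A^r$ for every set $A$ visited by the algorithm.

Under regime $*$, no input of a member of $R$ depends on a variable outside $R$. We may therefore integrate out the variables in $V^*\setminus R$, from last to first. This shows that $X_R^*$ has density
\begin{equation}
\label{eq:target}
q_R\{z_R^*(x)\}=\prod_S q_S\{z_S^*(x)\},\qquad x\in K^R,
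\end{equation}
where $S$ ranges over the districts of $R$. If $r(S)$ recovers $S$, the factor for $S$ equals $Q_S^{r(S)}\{\tau_S(x)\}$. Since $y$ depends only on the variables in $R$, this proves \eqref{eq:formula} and the sufficiency part of Theorem \ref{thm:main}. \qed

\section{Proof of completeness}
\label{app:complete}

We construct two models whose densities differ by a trigonometric factor. Each observed regime supplies an affine relation that makes this factor equal to one under that regime.

Let $\chi(s)=\exp(is)$ if $K=\RR$, and $\chi(s)=\exp(2\pi is/p)$ if $K=\ZZ_p$. For an affine function $\psi:Z_A\to K$, let $\partial_a\psi$ be the coefficient of the output coordinate of $a$. We regard $\psi$ also as a function on $Z_B$ for $B\supseteq A$. If $A\subseteq V^r$, we write $\psi^r=\psi\circ z_A^r$, which is an affine function of $x$. By linear duality, $a$ is not free in $A$ under $r$ if and only if
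\begin{equation}
\label{eq:dual}
\text{there is an affine $c:Z_A\to K$ with $c^r\equiv0$ and $\partial_ac\neq0$.}
\end{equation}
We will twice use the fact that, since $|K|>n$, a vector space over $K$ is not a union of $n$ or fewer proper subspaces.

\subsection{Two lemmas}

The first lemma is a version of the parity construction of \citet{SP2006}. Perturbations along trees are also used by \citet{Evans2018}.

\begin{lemma}
\label{lem:phase}
Let $A_1,\dots,A_N$ be connected subsets of $V$ with a common element, let $\psi_j$ be affine on $Z_{A_j}$, and let $\lambda_j\in\{-1,1\}$. For every sufficiently small $\varepsilon>0$, there are independent, finitely valued hidden variables $U_h$ and functions $s_v(z_v,u_{(v)})$ with values in $[1/2,3/2]$ such that, for every $B\subseteq V$,
\begin{equation}
\label{eq:phase}
E\Big\{\prod_{v\in B}s_v(z_v,U_{(v)})\Big\}
=1+2\varepsilon\sum_{j:\,A_j\subseteq B}\lambda_j\re\chi\{\psi_j(z)\}.
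\end{equation}
For fixed $u_{(v)}$, the function $s_v-1$ is a linear combination of terms $\chi\{\pm\psi_{jv}(z_v)\}$, where $v\in A_j$ and $\psi_{jv}$ is affine with $\partial_v\psi_{jv}=\partial_v\psi_j$.
\end{lemma}

\begin{proof}
Write $\psi_j(z)=\sum_{v\in A_j}\psi_{jv}(z_v)$ with affine summands. Choose a spanning tree of each $A_j$, and orient its edges arbitrarily. For each edge of each tree, draw an independent uniform cube root of unity $\omega$, and include it in a hidden variable whose set of children contains both endpoints. For $v\in A_j$, let $\zeta_{jv}$ be the product of $\omega$ over the edges of the $j$th tree that leave $v$, and of $\omega^{-1}$ over those that enter $v$. At one vertex of $A_j$, multiply also by $\lambda_j$. Define
\[
s_v=1+\sum_{j:\,v\in A_j}\varepsilon^{1/|A_j|}
\big[\zeta_{jv}\,\chi\{\psi_{jv}(z_v)\}+\zeta_{jv}^{-1}\,\chi\{-\psi_{jv}(z_v)\}\big].
\]
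This is real, and lies in $[1/2,3/2]$ for small $\varepsilon$.

For exponents $k_v\in\{-1,0,1\}$, the product $\prod_{v\in A_j}\zeta_{jv}^{k_v}$ contains the root on the edge from $v$ to $w$ to the power $k_v-k_w\in\{-2,\dots,2\}$. Its expectation is thus zero unless all the $k_v$ are equal. If they all equal $1$, or all equal $-1$, the product is $\lambda_j$.

Now expand the product in \eqref{eq:phase}, choosing one term from each $s_v$. By independence, a choice has nonzero expectation only if, for each $j$, either no vertex chooses index $j$, or every vertex of $A_j$ lies in $B$ and chooses index $j$ with the same sign. The sets $A_j$ have a common element, which chooses at most one index. So at most one index is used, and \eqref{eq:phase} follows.
\end{proof}

\begin{lemma}
\label{lem:base}
For every finite set $F\subseteq K\setminus\{0\}$ there is a bounded, strictly positive density $\phi$ on $K$, continuous if $K=\RR$, such that $\int\phi(x)\chi(\kappa x)\,dx=0$ for all $\kappa\in F$.
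\end{lemma}

\begin{proof}
On $\ZZ_p$, take the uniform density. On $\RR$, choose $\beta>0$ smaller than every $|\kappa|$, $\kappa\in F$, and take $\phi(x)$ proportional to $\sinc^2(\beta x/2)+\sinc^2(1+\beta x/2)$, where $\sinc s=\sin(s)/s$. The two summands are integrable and have no common zero. Their Fourier transforms vanish outside $[-\beta,\beta]$.
\end{proof}

\subsection{Choice of the affine functions}

Suppose that the algorithm rejects, and fix a district $S$ of $R$ that no regime recovers.

\emph{Functions associated with the outcome.} Consider a linear form $\ell$ on the codomain of $y$, and linear forms $\eta_v$ on $K^{d_v}$ for $v\in R$. The affine function
\[
\ell\{y(x)\}+\sum_{v\in R}\eta_v\{e_v^*(x)\}
\]
depends only on the variables in $R$. For each $w\in R$, its coefficient of $x_w$ is a linear function of $(\ell,(\eta_v))$, and is not identically zero by the minimality of $R$. We can therefore choose the forms so that all these coefficients are nonzero. Denote them by $-\xi_w$. For each district $D$ of $R$, define on $Z_D$
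\[
\theta_D(z)=\sum_{v\in D}\{\xi_vx_v+\eta_v(e_v)\}.
\]
Then $\partial_v\theta_D=\xi_v\neq0$ for $v\in D$, and
\begin{equation}
\label{eq:balance}
\ell\circ y+\sum_D\theta_D^*\quad\text{is constant.}
\end{equation}
Let $L_D$ be the linear part of $\theta_D^*$. The last variable that occurs in $L_D$ is $x_{\max D}$, with coefficient $\xi_{\max D}\neq0$. Hence the forms $L_D$ are linearly independent. Put
\[
\Lambda=\Big\{\sum_Dk_DL_D: k_D\in\{-2,-1,0,1,2\}\Big\},
\]
so that $|\Lambda|\leq5^n$.

\emph{Relations associated with the observed regimes.} Let $I$ be the set of observed regimes $r$ with $S\subseteq V^r$; it may be empty. For $r\in I$, let $A_r$ be the final set in Step 2. It is connected, and $S\subseteq A_r\subseteq V^r$. We choose an affine function $c_r$ on $Z_{A_r}$ that vanishes on $\Sigma^r_{A_r}$, as follows.
\begin{itemize}
\item If $A_r\neq S$, no element of $A_r\setminus S$ is free. Apply \eqref{eq:dual} in the vector space of affine functions that vanish on $\Sigma^r_{A_r}$. We can choose $c_r$ with $\partial_ac_r\neq0$ for all $a\in A_r\setminus S$.
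\item If $A_r=S$, then $\Sigma_S^*\not\subseteq\Sigma_S^r$. We choose $c_r$ so that $c_r^*$ is not identically zero.
\end{itemize}
Divide the regimes of the second kind into $I_0$, where $c_r^*$ is a nonzero constant, and $I_1$, where $c_r^*$ is not constant.

\emph{Scaling.} Given scalars $t_r$, $r\in I$, define for each $J\subseteq I$
\[
A_J=S\cup\bigcup_{r\in J}A_r,\qquad \psi_J=\theta_S+\sum_{r\in J}t_rc_r .
\]
Each $A_J$ is connected and contains $S$, and $\psi_J$ is affine on $Z_{A_J}$. Let $\Xi_v=\{0,\xi_v,-\xi_v\}$ for $v\in R\setminus S$, and $\Xi_v=\{0\}$ for all other $v$. We claim that the scalars can be chosen so that
\begin{enumerate}[label=(C\arabic*)]
\item $\partial_v\psi_J\notin\Xi_v$ for all $J\subseteq I$ and $v\in A_J$;
\item the linear part of $\sum_{r\in J}t_rc_r^*$ is not in $\Lambda$, for every nonempty $J\subseteq I_1$;
\item $\chi(t_rc_r^*)\neq1$ for every $r\in I_0$.
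\end{enumerate}
Condition (C1) holds for $J=\emptyset$, since $\xi_v\neq0$ on $S$. Choose the $t_r$ in increasing order of $r$, and consider the at most $2^{m-1}$ sets $J$ whose largest element is $r$. Let $v\in A_J$. If $\partial_vc_r\neq0$, then (C1) excludes at most three values of $t_r$. If $\partial_vc_r=0$, then $v\notin A_r\setminus S$. In that case $v\in A_{J\setminus\{r\}}$ and $\partial_v\psi_J=\partial_v\psi_{J\setminus\{r\}}$, so (C1) already holds. Condition (C2) excludes at most $|\Lambda|$ values for each $J$, because $c_r^*$ has a nonzero linear part when $r\in I_1$. Condition (C3) excludes a countable set if $K=\RR$, and only $t_r=0$ if $K=\ZZ_p$. In the latter case the number of excluded values is at most
\[
2^{m-1}(3n+5^n)+1\leq2^m5^n<p .
\]
This proves the claim.

\subsection{The two models}

For each district $D\neq S$ of $R$, apply Lemma \ref{lem:phase} to the single function $\theta_D$, with sign $+1$. Call the resulting factors $b_v$, $v\in D$, and put $b_v=1$ for $v\notin R\setminus S$. Apply the lemma once more to the functions $\psi_J$, $J\subseteq I$, with signs $(-1)^{|J|}$, and call the resulting factors $s_v$. We use the same small $\varepsilon$ throughout, and different applications use independent components of the hidden variables. Define two models by
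\[
p_v^{(0)}=\phi(x_v)\,b_v,\qquad p_v^{(1)}=\phi(x_v)\,b_v\,s_v .
\]
Here $\phi$ is given by Lemma \ref{lem:base}, where $F$ consists of the finitely many nonzero frequencies that appear in the two expansions below. These frequencies do not depend on $\phi$.

For fixed $e_v$ and $u_{(v)}$, each of $b_v-1$ and $b_vs_v-1$ is a linear combination of functions $\chi(\kappa x_v)$. The possible frequencies $\kappa$ are $\pm\xi_v$ for $v\in R\setminus S$, $\pm\partial_v\psi_J$ for $v\in A_J$, and the sums of one frequency of each kind. All are nonzero by (C1). Thus $p_v^{(0)}$ and $p_v^{(1)}$ integrate to one, and both models satisfy Assumptions \ref{ass:inv} and \ref{ass:pos}. By \eqref{eq:phase} and independence, for every $B\subseteq V$,
\begin{align}
q_B^{(0)}&=\prod_{v\in B}\phi(x_v)\prod_{D\neq S:\,D\subseteq B}\{1+2\varepsilon\re\chi(\theta_D)\},\label{eq:q0}\\
q_B^{(1)}-q_B^{(0)}&=2\varepsilon\,q_B^{(0)}\re\sum_{J:\,A_J\subseteq B}(-1)^{|J|}\chi(\psi_J).\label{eq:diff}
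\end{align}

\emph{The observed laws agree.} Take $B=V^r$ for an observed regime $r$, and evaluate \eqref{eq:diff} at $z_B^r(x)$. If $r\notin I$, the sum is empty, since every $A_J$ contains $S$. If $r\in I$, pair each $J$ not containing $r$ with $J\cup\{r\}$. Because $A_r\subseteq V^r$, either both sets appear in the sum or neither does. Their terms cancel, since $c_r$ vanishes on $\Sigma_{A_r}^r$. Hence the two models have the same $f^r$.

\emph{The counterfactual laws differ.} Take $B=R$. A connected subset of $R$ that contains the district $S$ equals $S$. So $A_J\subseteq R$ exactly when $J\subseteq I_0\cup I_1$. By \eqref{eq:target}, \eqref{eq:q0} and \eqref{eq:diff}, the difference between the two densities of $X_R^*$ is
\[
\prod_{v\in R}\phi(x_v)\prod_{D\neq S}\{1+2\varepsilon\re\chi(\theta_D^*)\}\times
2\varepsilon\re\Big[C\,\chi(\theta_S^*)\prod_{r\in I_1}\{1-\chi(t_rc_r^*)\}\Big],
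\]
where the constant $C=\prod_{r\in I_0}\{1-\chi(t_rc_r^*)\}$ is nonzero by (C3).

Multiply this difference by $\chi(\ell\circ y)$ and expand. Apart from the common factor $\prod_v\phi(x_v)$, each term is a constant multiple of $\chi(g)$, where
\[
g=\ell\circ y+\sum_D\sigma_D\theta_D^*+\sigma_S\sum_{r\in J}t_rc_r^* .
\]
Here $\sigma_D\in\{-1,0,1\}$, $\sigma_S\neq0$ and $J\subseteq I_1$. By \eqref{eq:balance}, the linear part of $g$ is $\sum_D(\sigma_D-1)L_D$ plus the linear part of $\sigma_S\sum_{r\in J}t_rc_r^*$. If $J\neq\emptyset$, this is nonzero by (C2). If $J=\emptyset$, it is zero only when every $\sigma_D=1$, because the $L_D$ are independent and $K$ does not have characteristic two. Any term in which $g$ is not constant integrates to zero, by the choice of $\phi$. Exactly one term remains. Writing $N_R$ for the number of districts of $R$, we obtain
\[
\big|E^{(1)}\chi\{\ell(Y^*)\}-E^{(0)}\chi\{\ell(Y^*)\}\big|=\varepsilon^{N_R}|C|>0 .
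\]
The laws of $Y^*$ differ, which completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof for unknown functions}
\label{app:functional}

Order $V$ topologically. Give each $v\in V$ an \emph{open input} for every $w\in V$ with an open link to $v$, and a \emph{cut input} for every $w\in V$ with a cut link to $v$. In the observed regime, $V^1=V$ and every input from $w$ equals $x_w$. In the counterfactual regime, $V^*=V\setminus T$, open inputs from $w$ equal $x_w$, and cut inputs from $w$ equal a constant $x_w^\circ$. Let $y(x)$ list the $x_w$ for which $w$ belongs to $Y$ or has an open link to a derived outcome.

A path to $Y$ that starts in $V$ and avoids $T$ is a sequence of open links. Hence the set $R$ of Section \ref{sec:functional} is the set $R$ of Section \ref{sec:main} for these regimes. An element of $A$ is free in the observed regime exactly when it has no link to $A$, so condition (i) says that Step 2 can reach each district $S$. The set $\Sigma_S^1$ consists of the points at which all coordinates that come from the same $w$ are equal. Condition (ii) therefore implies $\Sigma_S^*\subseteq\Sigma_S^1$, and is equivalent to it when each variable has at least two values.

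\subsection{Sufficiency}

Assume (i)--(iii). Fix a model with $P(X=x)>0$ for all $x$, and a value $t$ with $P(T=t)>0$. Each observed variable is a function of $X$, and by positivity $P$ determines these functions. Choose $x^\circ$ at which $T=t$.

Write each hidden, non-functional variable $h$ as a function of its parents and an independent error $U_h$. Let $b$ be a member of $V$ or a derived outcome. Express the parents of $b$ by recursively substituting for all variables outside $V$. The resulting expression contains one occurrence of $x_w$ for each link from $w\in V$ to $b$, and it contains $U_h$ only if $h$ has a link to $b$.

Replace the occurrences on cut links by the corresponding values $x_w^\circ$. The subexpression for a derived treatment contains no error term, and all its occurrences lie on cut links. It therefore evaluates to the value assigned by $t$. The same is true of an occurrence of a treatment in $V$. Thus the modified expression gives the parents of $b$ under $do(T=t)$, for $b\notin T$. It follows that the observed and interventional laws of the variables in $V$ satisfy Assumption \ref{ass:inv} for the two regimes above, on the given finite state spaces.

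The argument of Appendix \ref{app:sound} applies to these state spaces. Equation \eqref{eq:delete} is now an ordinary sum over $x_a$. The denominators in \eqref{eq:district} are positive, because $Q_A^1(x)\geq P(X=x)>0$. By (i) and (ii), $P$ determines the interventional law of $X_R$.

Finally, let $b$ be a derived outcome. By (iii), each $w$ occurs in the expression for $b$ only on open links or only on cut links. The interventional value of $b$ is therefore its observed function of $X$, evaluated at the interventional $X_w$ for $w\in\op(\{b\})\subseteq R$ and at $x_w^\circ$ for all other $w$. This function is determined by $P$. Hence so is the interventional law of $Y$.

\subsection{Necessity}

Take $K=\ZZ_p$ with $p>2\cdot5^n$, and $x^\circ=0$. We first show that any model for the two regimes above, with finitely valued hidden variables, can be implemented on $G$.

Let each vertex outside $V$ take as its value the tuple of the values of its parents. If it is hidden and not functional, append the corresponding $U_h$. The parents of $v\in V$ then reveal the value transmitted along every link to $v$. Let $v$ read each open input from one chosen open link, each cut input from one chosen cut link, and $U_{(v)}$ from links that start at hidden vertices. It then draws its value from $p_v$.

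If $v\in V$ is functional, this draw must be made deterministic. A functional vertex that is not derived has a hidden parent that is not derived. Following such parents, we reach a hidden, non-functional vertex $h$ with a link to $v$. Append to $U_h$ an independent random table that contains one draw from $p_v$ for each value of its conditioning arguments, and let $v$ read its value from this table.

Let $t$ be the value of $T$ when $X=0$. By Assumption \ref{ass:pos}, $P(X=x)>0$ for all $x$, and so $P(T=t)>0$. Under $do(T=t)$, every cut link transmits $0$, and every open link transmits the value of its first vertex. A link that starts at a hidden, non-functional vertex has only hidden interior vertices, so it is unaffected. The implementation thus produces the laws $f^1$ and $f^*$. Moreover, the observed variables are fixed functions of $X$ in the absence of intervention, and $y(X^*)$ is a fixed function of $Y$ under the intervention.

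If (i) or (ii) fails, Algorithm \ref{alg:main} rejects. Implementing the two models given by Theorem \ref{thm:main} shows that the effect is not functionally identified.

If (iii) fails, some $w\in V$ has both an open link and a cut link to a derived outcome $b$. Implement the model in which all $X_v$ are independent and uniform, and append one bit to the value of $b$. In the first model, this bit is always zero. In the second, it indicates whether the values arriving along the two links differ. The observed laws coincide, since without intervention both links transmit $X_w$. Under $do(T=t)$, the bit in the second model equals one with probability $1-1/p$. The effect is again not functionally identified, which completes the proof of Theorem \ref{thm:functional}. \qed

\end{document}
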